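\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\gsing}{\mathfrak{g}_{\mathrm{sing}}}
\newcommand{\gsreg}{\mathfrak{g}_{\mathrm{sreg}}^{a}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Sq}{\mathrm{Sq}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Critical values and irreducible components of Mishchenko--Fomenko systems}
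\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_a:\g\to\C^b$ be the Mishchenko--Fomenko system attached to a regular element $a$ of a complex semisimple Lie algebra. Crooks and R\"oser showed that its critical values have codimension $1$ or $2$, and gave a recursion for the number of irreducible components of $F_a^{-1}(0)$ in which one term is undetermined. We find the set of critical values exactly. It has codimension $2$ only when $\g$ is a sum of copies of $\sln_2$ and $a$ is nilpotent.

We then classify irreducible components in terms of the weights of the dual Lie algebra module with highest weight $\rho^\vee$. The classification covers every fibre when $a$ is semisimple, and the zero fibre for every regular $a$ when $\g$ is classical. In particular, the components of the nilpotent bicone of a classical Lie algebra correspond to the dominant weights of this module. We show that the last statement is false in type $G_2$.
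\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\subsection{Context and main results}
The argument shift method \cite{MF} attaches a completely integrable system to each regular element $a$ of a complex semisimple Lie algebra $\g$ of rank $r$. Let $F=(f_1,\dots,f_r):\g\to\C^r$ be the adjoint quotient, with $f_i$ homogeneous of degree $d_i$, and put $b=\sum d_i$. The system is the map $F_a:\g\to\C^b$ that records the coefficients of $1,\lambda,\dots,\lambda^{d_i-1}$ in each $f_i(x+\lambda a)$. A point $z\in\C^b$ thus determines a polynomial curve $c_z:\C\to\C^r$, and
$$F_a(x)=z\iff F(x+\lambda a)=c_z(\lambda)\text{ for all }\lambda\in\C.$$

Crooks and R\"oser \cite[Theorem 1.1]{CR} proved that the closure of the set of critical values of $F_a$ has codimension $1$ or $2$. Our first result identifies this set. Let $\DD\subseteq\C^r$ be the discriminant, and let $\mathcal T\subseteq\C^r\times\C^r$ be the closure of the tangent bundle of its smooth locus.

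\begin{thm}\label{Thm:Critical}
Let $a\in\g$ be regular. A point $z\in\C^b$ is a critical value of $F_a$ if and only if $(c_z(\lambda),c_z'(\lambda))\in\mathcal T$ for some $\lambda\in\C$. The closure of the set of critical values has codimension $2$ if $\g\cong\sln_2^{\oplus r}$ and $a$ is nilpotent, and codimension $1$ in all other cases. If $a$ is semisimple, then the critical values form a closed hypersurface.
\end{thm}

We next consider irreducible components. Let $W$ be the Weyl group, $Q^\vee\subseteq P^\vee$ the coroot and coweight lattices, and $\rho^\vee$ half the sum of the positive coroots. Our answers involve the finite set
$$\Lambda:=(\rho^\vee+Q^\vee)\cap\mathrm{conv}(W\rho^\vee).$$
If $c_z(\C)\not\subseteq\DD$, then the equation $F(h)=c_z(\lambda)$ for $h$ in a Cartan subalgebra defines a branched $W$-cover of $\C$. Let $W_z\subseteq W$ be its monodromy group, and set
$$Q_z:=\sum_{w\in W_z}(1-w)P^\vee\subseteq Q^\vee.$$

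\begin{thm}\label{Thm:Reduced}
Let $a\in\g$ be regular and suppose that $c_z(\C)\not\subseteq\DD$. Then $F_a^{-1}(z)$ is reduced, and its irreducible components are in bijection with the image of $\Lambda$ in $P^\vee/Q_z$. If $a$ is semisimple, this applies to every $z\in\C^b$.
\end{thm}

When $a$ is not semisimple, this theorem excludes the zero fibre. Charbonnel and Moreau \cite{CM} bounded its number of components from below for nilpotent $a$. The recursion \cite[Theorem 1.7]{CR} treats every regular $a$, but leaves undetermined the number of \emph{exotic} components, meaning those that lie in no proper parabolic subalgebra containing $a$. Let $s$ be the semisimple part of $a$, let $\Pi_s$ be the simple roots of its centralizer, and let $W_s$ be its stabilizer in $W$. The set
$$\Lambda_s:=\{\nu\in\Lambda:\langle\alpha,\nu\rangle\geq0\text{ for all }\alpha\in\Pi_s\}$$
meets each $W_s$-orbit in $\Lambda$ exactly once.

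\begin{thm}\label{Thm:Zero}
Let $a\in\g$ be regular. There is a natural injection $Z\mapsto\nu(Z)$ from the set of irreducible components of $F_a^{-1}(0)$ to $\Lambda_s$, with the following properties.
\begin{itemize}
\item[(i)] A component $Z$ is exotic if and only if $\nu(Z)$ is an interior point of $\mathrm{conv}(W\rho^\vee)$. The fibre is generically reduced along $Z$ if and only if $\nu(Z)$ is fixed by $W_s$.
\item[(ii)] The injection is a bijection if $a$ is semisimple, or if all simple factors of $\g$ are classical. In these cases $F_a^{-1}(0)$ has exactly $|\Lambda/W_s|$ irreducible components.
\item[(iii)] The injection is not surjective if $\g$ has type $G_2$ and $a$ is nilpotent.
\end{itemize}
\end{thm}

The \emph{nilpotent bicone} is the variety of pairs in $\g\times\g$ whose span consists of nilpotent elements.

\begin{cor}\label{Cor:Bicone}
If $\g$ is classical, then the irreducible components of the nilpotent bicone are in bijection with the dominant elements of $\Lambda$.
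\end{cor}

Part (iii) shows that the hypotheses in (ii) cannot simply be dropped. Two cases remain open, both for non-semisimple $a$. We do not determine the image of the injection in exceptional types, and we do not treat the fibres over those $z\neq0$ with $c_z(\C)\subseteq\DD$.

The following earlier work is closest to ours. Konyaev \cite{Konyaev} identified the closure of the bifurcation diagram with that of the discriminant of a spectral curve in types $A$, $B$, $C$ and $G_2$, and showed that they differ in type $D$. For $\mathfrak{gl}_n$, semisimple $a$ and nodal spectral curves, Izosimov \cite{Izosimov} described the fibres by graphical zonotopes; see \cite{MMP} for Hitchin fibres. For $\sln_n$ and semisimple $a$, Theorem \ref{Thm:Zero}(ii) is closely related to Boixeda Alvarez's computation of the torus-fixed points on components of an affine Springer fibre \cite{BA}.

Our method is to regard $x+\lambda a$ as a Higgs field on the trivial bundle over $\PP^1$, and several tools come from the theory of Hitchin systems. The group $P^\vee/Q_z$ is a version of Ng\^o's component group \cite{Ngo}. Indexing components by degrees of Borel reductions is familiar from the global nilpotent cone \cite{FR,Seroux}. The first-order argument in Section \ref{Sub:Twist} is modelled on \cite{Mumford,Beauville}. The main additional task here is to decide which components contain a Higgs bundle whose underlying bundle is trivial.

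\subsection{Organization}
Section \ref{Sec:Found} fixes conventions and states the results that we quote. Section \ref{Sec:Zero} constructs the injection in Theorem \ref{Thm:Zero} and proves part (i). Section \ref{Sec:Reduced} proves Theorem \ref{Thm:Reduced} and the semisimple case of part (ii), while Section \ref{Sec:Classical} proves the classical case and Corollary \ref{Cor:Bicone}. Theorem \ref{Thm:Critical} is proved in Section \ref{Sec:Critical}, which depends only on Section \ref{Sec:Found}. Section \ref{Sec:Examples} contains examples, including the proof of Theorem \ref{Thm:Zero}(iii).

\section{Foundations}\label{Sec:Found}
\subsection{Conventions}
Let $G$ be the adjoint group of $\g$. Fix a maximal torus and a Borel subgroup $T\subseteq B$, with Lie algebras $\h\subseteq\bb$, and put $\uu=[\bb,\bb]$. Write $\Pi\subseteq\Delta_+$ for the simple and positive roots, and let $N:=|\Delta_+|=b-r=\dim\g-b$. Choose root vectors with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$, and set $e=\sum_{\alpha\in\Pi}e_\alpha$. We identify $P^\vee$ with $\pi_1(T)=\pi_1(B)$, so that loops in $T$ or $B$ have winding numbers in $P^\vee$.

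The set $\Lambda$ consists of the weights of the irreducible module of highest weight $\rho^\vee$ for the dual Lie algebra. By the Weyl character formula, its character is $\prod_{\alpha>0}(e^{\alpha^\vee/2}+e^{-\alpha^\vee/2})$. Hence
\begin{equation}\label{Eq:Lambda}
\Lambda=\Big\{\tfrac12\sum_{\alpha\in\Delta_+}\epsilon_\alpha\alpha^\vee:\epsilon_\alpha=\pm1\Big\}.
\end{equation}

After conjugating, we may assume that $s\in\h$, that $L:=G_s$ is a standard Levi subgroup with simple roots $\Pi_s\subseteq\Pi$, and that $a=s+\sum_{\alpha\in\Pi_s}e_\alpha$. Put $B_L=B\cap L$ and $\gsreg=\{x:x+\C a\subseteq\greg\}$. We use the following published results.
\begin{itemize}
\item[(F1)] The stabilizer of a regular element is connected and abelian. The map $G\times\greg\to\greg\times_{\C^r}\greg$, $(g,y)\mapsto(\Ad_gy,y)$, is smooth and surjective \cite{Kostant}.
\item[(F2)] The regular points of $F_a$ are the points of $\gsreg$ (\cite{Bolsinov}; see \cite[Section 3.1]{CR}).
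\item[(F3)] Every fibre of $F_a$ is a non-empty complete intersection of pure dimension $N$ \cite[Theorem 1.2]{Moreau}.
\item[(F4)] The nilpotent bicone has pure dimension $3N$, and both projections map each of its components onto the nilpotent cone \cite[Theorem 1]{CM}.
\item[(F5)] A Borel subalgebra, and hence a parabolic subalgebra, contains $a$ if and only if it contains $\mathrm{Lie}(B_L)$ \cite[Section 2.3]{CR}.
\end{itemize}

\subsection{Some basic results}
The first lemma uses the contraction argument of \cite{Moreau}.

\begin{lem}\label{Lem:Generic}
For all $z\in\C^b$ and $\lambda_0\in\C$, the set of $x\in F_a^{-1}(z)$ with $x+\lambda_0a\in\gsing$ has dimension less than $N$.
\end{lem}
\begin{proof}
The asymptotic cone of this set has the same dimension and lies in $C_a:=\gsing\cap F_a^{-1}(0)$. We have $\dim C_e<N$, since otherwise the closure of $G\cdot(C_e\times\{e\})$ would contain a component of the bicone contradicting (F4). The $C_a$ form a closed family of cones, so $\dim C_a$ is upper semicontinuous in $a$. It is also invariant under conjugating and scaling $a$. Since $ts+e$ is conjugate to $ta$ for $t\neq0$, we obtain $\dim C_a\leq\dim C_e$.
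\end{proof}

\begin{cor}\label{Cor:Move}
Suppose that $c_z(\C)\not\subseteq\DD$. Then $F_a^{-1}(z)$ is reduced and $\gsreg$ is dense in it. Moreover, its components are in bijection with those of some $F_{a'}^{-1}(z')$ with $a'$ regular semisimple and $W_{z'}$ conjugate to $W_z$.
\end{cor}
\begin{proof}
For $x$ in the fibre, $x+\lambda a$ can be singular only when $\lambda$ lies in the finite set $c_z^{-1}(\DD)$. The first assertion thus follows from Lemma \ref{Lem:Generic}, (F2) and (F3).

Choose $\lambda_0\notin c_z^{-1}(\DD)$, and let $Y$ consist of the pairs $(x,y)$ such that $F(x+\lambda y)=c_z(\lambda)$ for all $\lambda$ and both $y$ and $x+\lambda_0y$ are regular. Projection to $y$ makes $Y$ a homogeneous bundle over $Ga$ whose fibre is dense and open in $F_a^{-1}(z)$. Projection to $x+\lambda_0y$ does the same for a fibre $F_{a'}^{-1}(z')$ with $F(a')=c_z(\lambda_0)$, by Lemma \ref{Lem:Generic}. Since $G_a$ and $G_{a'}$ are connected, the components of both fibres correspond to those of $Y$. The substitution $\lambda=\lambda_0+1/\lambda'$ identifies the two $W$-covers away from finitely many points.
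\end{proof}

\subsection{Higgs bundles}
Let $\lambda$ be the coordinate on $\PP^1$, and identify $\OO(1)$ with $\OO(\infty)$. By a \emph{Higgs bundle} we mean a principal $G$-bundle $E$ on $\PP^1$, a section $\phi$ of $(\ad E)(1)$, and a trivialization of the fibre $E_\infty$ in which $\lambda^{-1}\phi$ takes the value $a$. If $E$ is trivial, then the trivialization at $\infty$ extends uniquely to $\PP^1$, and $\phi=x+\lambda a$ for a unique $x\in\g$.

\begin{lem}\label{Lem:Family}
Consider a holomorphic family of Higgs bundles over a disc, at least one of which has trivial underlying bundle. Then this holds away from a discrete subset of the disc, and the resulting points $x\in\g$ vary holomorphically. If they all lie in a closed subvariety of $\g$, then one component of that subvariety contains them all.
\end{lem}
\begin{proof}
Since $G$ is adjoint, Grothendieck's splitting theorem shows that $E$ is trivial exactly when $H^0((\ad E)(-1))=0$. The first two assertions follow from Grauert's semicontinuity and base change theorems. The last follows from the identity theorem.
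\end{proof}

\section{Irreducible components of the zero fibre}\label{Sec:Zero}
\subsection{A stratification}
Write $X=F_a^{-1}(0)$, and let $U'$ be the unipotent radical of the parabolic subgroup $LB$. No root of $U'$ vanishes on $s$, so the adjoint action gives an isomorphism of varieties
\begin{equation}\label{Eq:Iso}
U'\times\big(s+(\uu\cap\g_s)\big)\xrightarrow{\ \cong\ }s+\uu.
\end{equation}
It follows that the orbit $\Omega:=Ba$ consists of those elements of $s+\uu$ whose $\alpha$-component is non-zero for each $\alpha\in\Pi_s$. The remaining elements of $s+\uu$ are singular. The group $G_a\subseteq B_L$ is the product of the torus $Z(L)$ with a vector group, and $\Omega$ is affine with trivial Picard group. The orbit map therefore has an algebraic section $\sigma:\Omega\to B$.

If $x\in X$, then $a+\lambda^{-1}x\in Ga$ for $\lambda$ near $\infty$. Since $G\to Ga$ is Zariski-locally trivial, there is $g\in G(\C(\lambda))$ with
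\begin{equation}\label{Eq:g}
\Ad_g(\lambda a)=x+\lambda a,\qquad g(\infty)=1.
\end{equation}
The curve $gB:\PP^1\to G/B$ depends only on $x$. Let $d(x)\in Q^\vee$ be its degree, normalized so that its degree in the projectivized module of highest weight $\mu$ is $\langle\mu,d(x)\rangle$. Set
$$\nu(x):=\rho^\vee-d(x),\qquad X_\nu:=\{x\in X:\nu(x)=\nu\}.$$

A \emph{Borel Higgs bundle of type $\nu$} is a Higgs bundle with a reduction to $B$, standard at $\infty$, such that $\phi$ takes values in $\lambda s+\uu$ and the line bundle associated with each character $\mu$ of $B$ has degree $\langle\mu,\nu-\rho^\vee\rangle$. Thus $X_\nu$ is the set of those whose underlying $G$-bundle is trivial. For $\alpha\in\Pi_s$, the $\alpha$-component $\phi_\alpha$ of $\phi$ is a section of a line bundle of degree $\langle\alpha,\nu\rangle$, and it does not vanish at $\infty$. In particular, $\langle\alpha,\nu\rangle\geq0$.

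Trivialize the $B$-bundle algebraically over $\C$. Then $\phi$ becomes a polynomial $\phi_0\in\lambda s+\uu[\lambda]$, whose $\alpha$-component for $\alpha\in\Pi_s$ has degree $\langle\alpha,\nu\rangle$ and may be taken monic. Using $\sigma$, extend the trivialization at $\infty$ to a neighbourhood on which $\phi=\lambda a$. The transition function is a holomorphic map
\begin{equation}\label{Eq:Cech}
k:\{R<|\lambda|<\infty\}\to B\quad\text{with}\quad\Ad_k(\lambda a)=\phi_0.
\end{equation}
Conversely, each such pair $(\phi_0,k)$ defines a Borel Higgs bundle, whose type is equivalent to the winding number of $k$. Every $\phi_0$ as above occurs for some type, as one sees by taking $k=\sigma(\lambda^{-1}\phi_0)$.

\begin{lem}\label{Lem:Connect}
Any two Borel Higgs bundles of the same type belong to a holomorphic family of such bundles over a disc.
\end{lem}
\begin{proof}
Let them be given by $(\phi_0,k)$ and $(\phi_1,k')$, and put $\phi_u=(1-u)\phi_0+u\phi_1$ for $|u|<2$. The relevant components of $\phi_u$ are monic of fixed degree. We may therefore enlarge $R$ so that $\lambda^{-1}\phi_u\in\Omega$ for $|\lambda|>R$. Set $k_u=\sigma(\lambda^{-1}\phi_u)\sigma(\lambda^{-1}\phi_0)^{-1}k$. Then $k_1^{-1}k'$ takes values in $G_a$ and has winding number zero in $B$. Since $\pi_1(G_a)\to\pi_1(B)$ is injective, $k_1^{-1}k'=\exp\xi$ for a holomorphic $\g_a$-valued function $\xi$. The pairs $(\phi_u,k_u\exp(u\xi))$ form the desired family.
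\end{proof}

\begin{prop}\label{Prop:Strata}
The irreducible components of $X$ are the closures of the non-empty $X_\nu$, and these closures are distinct.
\end{prop}
\begin{proof}
By Lemmas \ref{Lem:Family} and \ref{Lem:Connect}, any two points of $X_\nu$ lie on a common component of $\overline{X_\nu}$. Hence $\overline{X_\nu}$ is irreducible.

Let $\mathcal Y\to\PP^1$ be the smooth fibration whose fibre at $\lambda$ consists of the pairs $(\bb',y)$, where $\bb'$ is a Borel subalgebra and $y\in\bb'\otimes\OO(1)_\lambda$ has image $\lambda s$ in $\bb'/[\bb',\bb']\cong\h$. The sections of degree $\rho^\vee-\nu$ with value $(\bb,a)$ at $\infty$ form a scheme of finite type, which maps bijectively to $X_\nu$. Along a section, the vertical tangent bundle $\mathcal V$ is an extension of the pullback of $T_{G/B}$ by that of $T^*_{G/B}(1)$, so it has degree $N$. By the standard deformation estimate \cite[Theorem II.1.7]{Kollar}, the scheme of sections has dimension at least $\chi(\mathcal V(-1))=N$ at each point. The non-empty $X_\nu$ are therefore disjoint constructible sets of dimension $N$. They cover $X$, and there are countably many of them, so the result follows from (F3).
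\end{proof}

We define the injection in Theorem \ref{Thm:Zero} by $\nu(\overline{X_\nu})=\nu$.

\subsection{A degree formula}
For $\mu$ in the root lattice, let $\mu^+$ be its dominant conjugate, and let $v_\mu$ be a non-zero vector of weight $\mu$ in the irreducible module of highest weight $\mu^+$. If $\mu$ is $L$-dominant, then $v_\mu$ is a $B_L$-eigenvector.

\begin{lem}\label{Lem:Degree}
Suppose that $x\in X\cap\greg$ and that $\mu$ is $L$-dominant. With $g$ as in \eqref{Eq:g}, the projective curve $[gv_\mu]$ has degree $\langle\mu^+,\rho^\vee\rangle-\langle\mu,\nu(x)\rangle$.
\end{lem}
\begin{proof}
Let $\OO_p\subseteq K_p$ be the completed local ring and field at $p\in\PP^1$. For $p\neq0$, write $g=k_p\beta_p$ with $k_p\in G(\OO_p)$ and $\beta_p\in B(K_p)$. Then $\Ad_{\beta_p}a$ is defined over $\OO_p$. By \eqref{Eq:Iso}, so is the $U'$-factor of $\beta_p$, and we may assume that $\beta_p\in B_L(K_p)$.

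Choose $u\in U'$ with $\Ad_ua=s+e$, so that $\lambda^{-\rho^\vee}u$ conjugates $\lambda a$ to $e+\lambda s$. Since $x$ is regular, (F1) shows that $x+\lambda a$ and $e+\lambda s$ are conjugate under $G(\OO_0)$. Hence $g=k_0\lambda^{-\rho^\vee}u\beta_0$ with $k_0\in G(\OO_0)$ and $\beta_0\in G_a(K_0)\subseteq B_L(K_0)$. The line $[\lambda^{-\rho^\vee}uv_\mu]$ is an eigenline of $e+\lambda s$. Its limit at $\lambda=0$ is a point of the closed orbit fixed by $e$, and is therefore the highest weight line. So $\lambda^{-\rho^\vee}uv_\mu$ has order $-\langle\mu^+,\rho^\vee\rangle$ at $0$.

Let $m\in P^\vee$ be the sum of the valuations of the $T$-factors of all the $\beta_p$. The degree of $[gv_\mu]$ is minus the sum of the orders of $gv_\mu$, which gives $\langle\mu^+,\rho^\vee\rangle-\langle\mu,m\rangle$. Taking $\mu$ dominant shows that $m=\nu(x)$.
\end{proof}

\begin{prop}\label{Prop:Injection}
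If $X_\nu\neq\emptyset$, then $\nu\in\Lambda_s$ and Theorem \ref{Thm:Zero}(i) holds for $\overline{X_\nu}$.
\end{prop}
\begin{proof}
By Lemma \ref{Lem:Generic}, a general $x\in X_\nu$ is regular. Lemma \ref{Lem:Degree} gives $\langle\mu,\nu\rangle\leq\langle\mu^+,\rho^\vee\rangle$ for $L$-dominant $\mu$. As $\nu$ is $L$-dominant, the inequality follows for all $\mu$. Thus $\nu\in\Lambda_s$, and $\nu$ is a boundary point exactly when $[gv_\mu]$ is constant for some $L$-dominant $\mu\neq0$.

By (F5), the proper parabolic subalgebras containing $a$ are finite in number, and they are the stabilizers $\p_\mu$ of these lines $[v_\mu]$. If $[gv_\mu]$ is constant, then $x\in\p_\mu$. Conversely, if $x\in\p_\mu$, then $\Ad_{g^{-1}}\p_\mu$ contains $a$ and must be constant. This proves the criterion for being exotic.

If some $\phi_\alpha$ with $\alpha\in\Pi_s$ vanishes at a point, then $\phi$ is singular there. If none vanishes, then $\phi$ is regular away from $\lambda=0$. So a general $x\in X_\nu$ lies in $\gsreg$ exactly when $\langle\alpha,\nu\rangle=0$ for all $\alpha\in\Pi_s$. Now apply (F2).
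\end{proof}

\subsection{Reduction to the nilpotent case}
\begin{prop}\label{Prop:Deform}
If the injection in Theorem \ref{Thm:Zero} is surjective for $a=e$, then it is surjective for every regular $a$.
\end{prop}
\begin{proof}
Given $\nu\in\Lambda_s$, choose $w\in W$ such that $w^{-1}(\nu+\varepsilon\rho^\vee)$ is dominant for small $\varepsilon>0$. Then $w^{-1}\nu$ is dominant and $wBw^{-1}\supseteq B_L$. By hypothesis, $F_e^{-1}(0)$ contains a regular element of type $w^{-1}\nu$.

Form the fibration $\mathcal Y$ from the proof of Proposition \ref{Prop:Strata} with $(s,a)$ replaced by $(tw^{-1}s,\,e+tw^{-1}s)$, for $t\in\C$. The deformation estimate in families gives the total space of sections dimension at least $N+1$, whereas its fibre at $t=0$ has dimension $N$. Our section therefore deforms to some $t\neq0$, and its value at $\lambda=0$ stays regular.

Now $e+tw^{-1}s$ is conjugate to $ta$. After conjugating and rescaling $\lambda$, we obtain a regular $x\in X$ and a curve of degree $\rho^\vee-w^{-1}\nu$ consisting of Borel subalgebras in which $x+\lambda a$ has image $\lambda w^{-1}s$. By (F5), this curve is $gwB$. Lemma \ref{Lem:Degree} gives its degree as $\rho^\vee-w^{-1}\nu(x)$, so $\nu(x)=\nu$.
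\end{proof}

\section{Irreducible components of reduced fibres}\label{Sec:Reduced}
By Corollary \ref{Cor:Move}, it suffices to prove Theorem \ref{Thm:Reduced} when $a\in\h$ is regular semisimple. We assume this throughout the section. Then $c_z^{-1}(\DD)$ is finite for every $z$.

\subsection{A winding number invariant}
For large $R$, there is a unique holomorphic $h_z:\{|\lambda|>R\}\to\h$ with $F(h_z)=c_z$ and $\lambda^{-1}h_z\to a$ at $\infty$. We use this branch to define $W_z$. Call a Higgs bundle \emph{regular over $z$} if $F(\phi)=c_z$ and $\phi$ is everywhere regular. The map $G\times\h\to\g$ is a submersion at $(1,a)$, so the trivialization at $\infty$ extends to a neighbourhood on which $\phi=h_z$. Two such extensions differ by a $T$-valued function that is holomorphic at $\infty$.

Consider two Higgs bundles that are regular over $z$. By (F1), the fibrewise isomorphisms between them over $\C$ form a torsor under the centralizer $J$ of the first Higgs field. This is a smooth family of connected abelian groups. In the trivializations above, an isomorphism is $T$-valued for large $|\lambda|$, and so has a winding number.

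\begin{lem}\label{Lem:Winding}
Let $D$ be either $\C$ or a large open disc, and work with either holomorphic or continuous sections. Every $J$-torsor has a section over $D$. The winding numbers of the sections of $J$ over $D$ form the group $Q_z$.
\end{lem}
\begin{proof}
The exponential map gives an exact sequence of sheaves $0\to\mathcal L\to\mathrm{Lie}(J)\to J\to0$, and $\mathrm{Lie}(J)$ has no higher cohomology on $D$. Hence $H^0(D,J)\to H^1(D,\mathcal L)$ is surjective and $H^1(D,J)\cong H^2(D,\mathcal L)$. On the annulus $A=D\cap\{|\lambda|>R\}$ we have $H^1(A,\mathcal L)=P^\vee$, and the connecting map is the winding number. Consider the exact sequence
$$H^1(D,\mathcal L)\to H^1(A,\mathcal L)\to H^2_c(D,\mathcal L)\to H^2(D,\mathcal L)\to0.$$
Deleting the finite set $c_z^{-1}(\DD)$ does not change $H^2_c$. On its complement, $\mathcal L$ is a local system with stalk $P^\vee$ and monodromy group $W_z$. Poincar\'e duality therefore identifies the second arrow, up to sign, with the quotient map $P^\vee\to P^\vee/Q_z$. Both assertions follow.
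\end{proof}

For $x,x'\in F_a^{-1}(z)\cap\gsreg$, let $\inv(x,x')\in P^\vee/Q_z$ be the winding number of any isomorphism over $D$ between the corresponding Higgs bundles. It is well defined by Lemma \ref{Lem:Winding}, and it is additive. When $z=0$ we have $Q_0=0$, and an isomorphism respects the Borel reductions of Section \ref{Sec:Zero}. Comparing their transition functions gives, with a fixed sign,
\begin{equation}\label{Eq:InvNu}
\inv(x,x')=\pm\big(\nu(x')-\nu(x)\big)\qquad(z=0).
\end{equation}

\begin{prop}\label{Prop:Inv}
Let $x,x'\in F_a^{-1}(z)\cap\gsreg$.
\begin{itemize}
\item[(i)] If $m\in P^\vee$ represents $\inv(x,x')$, then it represents $\inv(y,y')$ for all $(y,y')$ near $(x,x')$ with $F_a(y)=F_a(y')$.
\item[(ii)] The points $x$ and $x'$ lie on the same component of $F_a^{-1}(z)$ if and only if $\inv(x,x')=0$.
\end{itemize}
\end{prop}
\begin{proof}
Choose $\iota:\C\to G$ that conjugates $x+\lambda a$ to $x'+\lambda a$ and has winding number $m$. By (F1) and compactness, its restriction to a large closed disc can be perturbed to a continuous map conjugating $y+\lambda a$ to $y'+\lambda a$. The trivializations near $\infty$ can be chosen continuously in $(y,y')$, so the winding number does not change. This proves (i).

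Each component meets $\gsreg$ in a connected set, so (i) gives one implication in (ii). Conversely, suppose that $\inv(x,x')=0$. There is then a holomorphic isomorphism over $\C$ of the form $\exp\xi$ for large $|\lambda|$, with $\xi$ valued in $\h$. Regluing the first Higgs bundle near $\infty$ by $\exp(u\xi)$ gives a family over $z$ that contains both. Now apply Lemma \ref{Lem:Family}.
\end{proof}

\subsection{Counting components}
Let $\Lambda^\circ\subseteq\Lambda$ be the set of $\nu$ with $X_\nu\neq\emptyset$.

\begin{prop}\label{Prop:Count}
The components of $F_a^{-1}(z)$ are in bijection with the image of $\Lambda^\circ$ in $P^\vee/Q_z$.
\end{prop}
\begin{proof}
Multiplication by $t\in\C^\times$ carries $F_a^{-1}(z)$ to a fibre $F_a^{-1}(z_t)$. We have $W_{z_t}=W_z$, and $z_t\to0$ as $t\to0$. For each $\nu\in\Lambda^\circ$, choose $x_\nu\in X_\nu\cap\gsreg$. Since $F_a$ is a submersion at $x_\nu$, for small $t$ a unique component $Z_\nu$ of $F_a^{-1}(z_t)$ passes near $x_\nu$. By \eqref{Eq:InvNu} and Proposition \ref{Prop:Inv}, we have $Z_\nu=Z_{\nu'}$ exactly when $\nu-\nu'\in Q_z$.

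It remains to show that every component arises in this way. If $Z$ is a component of $F_a^{-1}(z)$, then its asymptotic cone is an $N$-dimensional subvariety of $X$ and so contains some $x_\nu$. The closure of $\{(tx,t):x\in Z,\ t\neq0\}$ is irreducible, so its projection to $\C$ is open. Hence $tZ$ passes near $x_\nu$ for all small $t$, and $tZ=Z_\nu$.
\end{proof}

The next result completes the proof of Theorem \ref{Thm:Reduced}, and proves Theorem \ref{Thm:Zero}(ii) for semisimple $a$.

\begin{prop}
We have $\Lambda^\circ=\Lambda$.
\end{prop}
\begin{proof}
Choose $h\in\h$ such that the zeros $\lambda_\alpha$ of $\alpha(h+\lambda a)$, $\alpha\in\Delta_+$, are distinct. Put $z=F_a(h)$, so that $h_z=h+\lambda a$ and $Q_z=0$. By Proposition \ref{Prop:Count}, it suffices to find $|\Lambda|$ components of $F_a^{-1}(z)$.

Given signs $\epsilon=(\epsilon_\alpha)$, reglue the trivial bundle with Higgs field $h_z$ at each $\lambda_\alpha$ by $\exp(ue_\beta/(\lambda-\lambda_\alpha))$, where $\beta=\epsilon_\alpha\alpha$. In the new local trivialization the Higgs field is $h_z+u\beta(a)e_\beta$, which is regular at $\lambda_\alpha$ if $u\neq0$. For small $u\neq0$ the bundle is trivial by Lemma \ref{Lem:Family}, and we obtain a point $x_\epsilon\in F_a^{-1}(z)\cap\gsreg$. With $t=\lambda-\lambda_\alpha$, we have
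$$\begin{pmatrix}1&u/t\\0&1\end{pmatrix}^{-1}\begin{pmatrix}u/t&0\\0&t/u\end{pmatrix}\begin{pmatrix}1&0\\u/t&1\end{pmatrix}=\begin{pmatrix}0&-1\\1&t/u\end{pmatrix}.$$
Moreover, a holomorphic $T$-valued function preserves the regluing at $\lambda_\alpha$ if its value there lies in the kernel of $\alpha$. It follows that
$$\exp(\zeta(\lambda))\prod_{\alpha\in\Delta_+}(\lambda-\lambda_\alpha)^{(\epsilon_\alpha-\epsilon'_\alpha)\alpha^\vee/2}$$
extends to an isomorphism over $\C$ between the Higgs bundles for $\epsilon$ and $\epsilon'$, provided that the polynomial $\zeta\in\h[\lambda]$ takes suitable values at the $\lambda_\alpha$. Hence $\inv(x_\epsilon,x_{\epsilon'})=\frac12\sum(\epsilon_\alpha-\epsilon'_\alpha)\alpha^\vee$. By \eqref{Eq:Lambda} and Proposition \ref{Prop:Inv}(ii), the $x_\epsilon$ lie on $|\Lambda|$ different components.
\end{proof}

\section{The classical types}\label{Sec:Classical}
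The zero fibre of a direct sum is the product of the zero fibres. By Proposition \ref{Prop:Deform}, we may therefore assume that $\g$ is simple of classical type and that $a=e$. We must show that $X_\nu\neq\emptyset$ for each dominant $\nu\in\Lambda$.

\subsection{Twisting and type $A$}\label{Sub:Twist}
A \emph{pair} is a vector bundle $V$ on $\PP^1$ with a map $\phi:V\to V(1)$ that is generically regular nilpotent in $\mathfrak{gl}_n$, $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. In the last three cases, $V$ carries a non-degenerate form $(\cdot,\cdot)$ for which $\phi$ is skew-adjoint. The map $\phi$ determines a flag of subbundles $V_1\subset\dots\subset V_n$, isotropic in types $B$, $C$ and $D$. Put
$$\delta_i=\deg(V_i/V_{i-1}),\qquad D_i=\deg V_i=\delta_1+\dots+\delta_i.$$
Placing $\infty$ at a point where $\phi$ is regular, a pair gives a Borel Higgs bundle of type $\nu=\delta+\rho^\vee$. In type $D$, the diagram automorphism allows us to assume that $\delta_n\geq0$. Dominance of $\nu$ then means that
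\begin{equation}\label{Eq:Dominant}
\delta_{i+1}\leq\delta_i+1\ \ (i<n),\qquad\delta_n\geq-1\text{ in type }B,\qquad\delta_n\geq0\text{ in types }C,D.
\end{equation}
If $\nu\in\Lambda$, then $\delta\in\mathbb Z^n$ and all $D_i\leq0$. In addition, $D_n=0$ in type $A$, and $D_n$ is even in types $B$ and $D$. We seek a pair of degree $\delta$ with $H^0(V(-1))=0$, since this forces $V$ to be trivial.

Take $p\in\C$ and $j\geq1$, with $j$ odd in types $B$, $C$ and $D$. Regluing $V$ at $p$ by $\exp(u\phi^j/(\lambda-p))$ gives a pair $V^u$ of the same degree, identified with $(V,\phi)$ away from $p$. We call it a \emph{twist}. Let $\mathcal V$ be a subquotient of the full flag of $V$, tensored with some $\OO(c)$. If $h^0(\mathcal V^u)$ is constant for small $u$, then each $v\in H^0(\mathcal V)$ extends to a holomorphic family $v_u$. The derivative $\dot v$ at $u=0$ is a meromorphic section of $\mathcal V$ whose only possible pole is a simple pole at $p$, with residue $(\phi^jv)(p)$. If this constancy holds for every $p$, then the residue theorem gives
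\begin{equation}\label{Eq:Petri}
\langle v^*,\phi^jv\rangle=0\qquad\text{for all }v\in H^0(\mathcal V),\ v^*\in H^0(\mathcal V^*(-2)).
\end{equation}

\begin{lem}\label{Lem:TypeA}
Let $\delta\in\mathbb Z^k$ satisfy $\delta_{i+1}\leq\delta_i+1$. There is a $\mathfrak{gl}_k$-pair $M$ of degree $\delta$ such that
$$h^0\big((M_l/M_m)(c)\big)=\max_{m\leq i\leq l}\chi\big((M_i/M_m)(c)\big)\qquad(0\leq m\leq l\leq k,\ c\in\{0,-1\}).$$
\end{lem}
\begin{proof}
Pairs of degree $\delta$ exist on the direct sum of the $\OO(\delta_i)$. Choose a pair minimizing the sum of all the left-hand sides. By semicontinuity, each of them is constant under small twists, so \eqref{Eq:Petri} applies. It also holds for $j=0$, since $H^0(\OO(-2))=0$.

Let $i\geq m$ be minimal such that $\mathcal V=(M_i/M_m)(c)$ contains all sections of $(M_l/M_m)(c)$. If $i>m$, then some section $v$ does not lie in $(M_{i-1}/M_m)(c)$, and the $\phi^jv$ generically span $\mathcal V$. Now \eqref{Eq:Petri} and Serre duality give $H^1(\mathcal V)=0$. Thus $h^0(\mathcal V)=\chi(\mathcal V)$, which proves one inequality. The other is clear.
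\end{proof}

Taking $k=l=n$, $m=0$ and $c=-1$ settles type $A$.

\subsection{Types $B$, $C$ and $D$}
\begin{prop}\label{Prop:BCD}
Let $\delta\in\mathbb Z^n$ satisfy \eqref{Eq:Dominant} and $D_i\leq0$ for all $i$, with $n\neq1$ in type $D$. There is a pair of degree $\delta$ with the following properties.
\begin{itemize}
\item[(a)] We have $h^0(V(-1))\leq1$, and $h^0(V(-1))=0$ in type $C$.
\item[(b)] If $D_i<0$ for all $i\geq1$, then $H^0(V_1^\perp(-1))=0$.
\item[(c)] In type $D$, the line bundle $V_1$ is a direct summand of the rank two bundle $\ker\phi$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $n$. For $n=0$, take $V=0$ or $V=\OO$, with (b) and (c) vacuous. For $n\geq1$, let $k\geq1$ be the largest index at which $D_k$ is maximal among $D_1,\dots,D_n$. In type $D$ we have $k\neq n-1$, because $\delta_n\geq0$. All partial sums of $(\delta_{k+1},\dots,\delta_n)$ are negative. Let $(V',\phi')$ be the pair of this degree given by induction. Write $\Sq$ for $S^2$ in type $C$, and for $\bigwedge^2$ in types $B$ and $D$. Either $\delta_k\geq0$, or else $k=1$ and $\delta_1<0$.

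\smallskip
\noindent\emph{Case 1: $\delta_k\geq0$.} Let $M$ be given by Lemma \ref{Lem:TypeA} for $(\delta_1,\dots,\delta_k)$, and put $m=-D_k$. We have $D_i\leq D_k\leq0$ for $1\leq i\leq k$, and $k+D_k\geq k+\delta_1\geq1$. The lemma therefore gives
\begin{equation}\label{Eq:Block}
M\cong\OO^{k-m}\oplus\OO(-1)^m,\qquad h^0(M_{k-1})<h^0(M),\qquad H^1((M/M_1)(-1))=0.
\end{equation}
By (a), $V'$ is the sum of a trivial bundle and $(\OO(1)\oplus\OO(-1))^q$, where $q\leq1$, and $q=0$ in type $C$.

On $M\oplus V'\oplus M^*$, the nilradical of the parabolic subalgebra preserving $M$ is $\mathcal N=(M\otimes V')\oplus\Sq M$. It satisfies $H^1(\mathcal N(1))=0$. By \eqref{Eq:Block}, some section $y$ of $M$ does not lie in $M_{k-1}$. Let $y'$ be a general section of the globally generated bundle $V'(1)$ if $V'\neq0$, and of $M(1)$ if $V'=0$. The product of $y$ and $y'$ is a section of $\mathcal N(1)$ with non-zero component along the $k$th simple root. Adding it to the Higgs fields of $M$ and $V'$ gives a pair of degree $\delta$.

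Let $K=\OO(-1)^{m+q}$ be the sum of the negative summands of $M$ and $V'$, and note that $\Sq K\subseteq\mathcal N$. Deform the bundle by the extension class $u\eta$, for a general $\eta\in H^1(\Sq K)=\Sq\,\C^{m+q}$. This preserves $M$ and $M^\perp/M=V'$. Since $H^1(\mathcal N(1))=0$, the Higgs field extends to the deformation, and it stays generically regular for small $u$. For $u\neq0$, the resulting pair has $H^0(V(-1))=\ker\eta$, the kernel of a general symmetric or skew-symmetric matrix. This proves (a).

If all $D_i<0$, then $m\geq1$, and $\ker\eta$ is zero or a general line. A general line has non-zero image in $H^0(M^*(-1))$. By the last part of \eqref{Eq:Block} and duality, no non-zero section of $M^*(-1)$ vanishes on $M_1=V_1$. This proves (b).

In type $D$, there is also a pair of degree $\delta$ for which $\phi$ has corank two everywhere. Indeed, choose $\phi_0$ in \eqref{Eq:Cech} so that its simple root components have distinct zeros and it is subregular at each of them. This condition, (a) and (b) are all open in families. By Lemma \ref{Lem:Connect}, whose families lift to $\mathrm{SO}_{2n}$, we may assume that all three hold. Then $\phi$ induces an isomorphism $V/\ker\phi\cong(V/\ker\phi)^*(1)$, so $\deg\ker\phi=1-n$. We have $\delta_1\geq-k/2$. This is clear for $k=1$, and otherwise it follows from $0\leq D_k-D_1\leq(k-1)(\delta_1+k/2)$. Hence
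$$\deg V_1-\deg(\ker\phi/V_1)=2\delta_1+n-1\geq-1.$$
The extension $\ker\phi$ therefore splits, which proves (c).

\smallskip
\noindent\emph{Case 2: $k=1$ and $\delta_1<0$.} Here $n\geq2$ in type $C$ and $n\geq3$ in type $D$. We proceed in three steps.

\emph{Step 1: extending $V'$.} Put $\mathcal L=\OO(\delta_1)$. We have $\ker\phi'=V_1'$ in types $B$ and $C$, where $V_1'$ means $\OO$ if $V'=\OO$. In type $D$ we have $\ker\phi'=V'_1\oplus\mathcal E$, with $\mathcal E$ generically non-isotropic. By \eqref{Eq:Dominant}, there is a non-zero map $V_1'\to\mathcal L(1)$, which we extend by zero on $\mathcal E$. Cover $\PP^1$ by two affine open sets such that, on their overlap, this map is invertible, $\phi'$ is regular and $\mathcal E$ is non-isotropic. On each of them, extend the map to $y:V'\to\mathcal L(1)$, and give $\mathcal L\oplus V'\oplus\mathcal L^*$ the Higgs field $\phi'+y-y^*$.

On the overlap, the two maps $y$ differ by $\eta\circ\phi'$ for some $\eta:V'\to\mathcal L$. Conjugation by $\exp(\pm(\eta-\eta^*))$ then carries one Higgs field to the other, up to a term in $(\Sq\,\mathcal L)(1)$. This term is absent in types $B$ and $D$. We are free to change $\eta$ by the pairing with a section of $\mathcal L\otimes\ker\phi'$. In type $C$ this freedom removes the extra term, since $y$ is invertible on $V_1'$. In type $D$ it lets us take $\eta|_{\mathcal E}=0$, so that $\mathcal E$ glues to a complement of $\mathcal L$ in $\ker\phi$. We obtain a pair of degree $\delta$ that satisfies (c) and has $V_1^\perp/V_1=V'$.

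Now consider all pairs of degree $\delta$ that satisfy (c) and whose quotient $V'=V_1^\perp/V_1$ satisfies (a) and (b). This class is non-empty. It is stable under small twists, because twists do not change $\ker\phi$. Choose $V$ in the class minimizing $h^0(V(-1))+h^0(V_1^\perp(-1))$. Its small twists are again minimizers. Hence \eqref{Eq:Petri} holds for odd $j$ and for $\mathcal V=V(-1)$ or $V_1^\perp(-1)$, both for $V$ and for its small twists. Let $\ell$ be maximal with $\phi^\ell\neq0$. It is odd in type $C$ and even otherwise, and $\ker\phi^\ell=V_1^\perp$.

\emph{Step 2: proof of (b).} Suppose that $0\neq v\in H^0(V_1^\perp(-1))$. As $\delta_1<0$, the image of $v$ spans $H^0(V'(-1))$, and we are in type $B$ or $D$. By (b) for $V'$, the section $v$ does not lie in $V_2^\perp$. So $\phi^{\ell-1}v$ is non-zero and takes values in $V_1$. The connecting map $H^0(V'(-1))\to H^1(V_1(-1))$ vanishes, and hence so does its transpose $H^0(V_1^*(-1))\to H^1(V'(-1))$. Since $H^0(V_1^*(-1))\neq0$, some $v^*\in H^0((V/V_1)(-1))$ is non-zero on $V_1$. This contradicts \eqref{Eq:Petri} with $j=\ell-1$.

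\emph{Step 3: proof of (a).} Put $H=H^0(V(-1))$. By Step 2, we have $(v,\phi^\ell v)\neq0$ for every non-zero $v\in H$. In type $C$, \eqref{Eq:Petri} with $j=\ell$ now gives $H=0$.

In types $B$ and $D$, suppose that $v,v'\in H$ are linearly independent. Over $\C(\lambda)$, the vectors $\phi^iv$ span a non-degenerate subspace whose orthogonal complement is killed by $\phi$. There are therefore $g_i\in\C(\lambda)$ with
$$\phi^jv'=\sum_{i=0}^{\ell-1}g_i\,\phi^{i+j}v\qquad(j\geq1).$$
By Step 2, $g_0$ is not constant. Apply $(v,\phi^jv')=0$ successively for $j=\ell-1,\ell-3,\dots,1$. This gives $g_i=0$ for all odd $i$. In particular, $\phi^{\ell-1}v'=g_0\phi^{\ell-1}v$.

Let $V_+\subseteq V$ be the sum of the summands of positive degree, which is generically spanned by $H$. The bundle $V_+^\perp/V_+$ is trivial and carries a constant form, while $V/V_+^\perp$ has only negative summands. For odd $j$, \eqref{Eq:Petri} shows that $\phi^jv$ and $\phi^jv'$ lie in $V_+^\perp$. Let $y_j(\lambda)$ and $y_j'(\lambda)$ be their images in $V_+^\perp/V_+$, viewed as functions with values in a fixed quadratic space.

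Twist by $\phi^j$ at a general point $p$, and differentiate the identity $(v_u,\phi^{\ell-1}v'_u)=0$ at $u=0$. We obtain
$$(\phi^{\ell-1}v,\dot v')=g_0\,(\phi^{\ell-1}v,\dot v).$$
The image of $\dot v$ in $(V/V_+^\perp)(-1)$ is holomorphic, and hence zero. Its image in $(V_+^\perp/V_+)(-1)$ must be $y_j(p)/(\lambda-p)$. The same reasoning applies to $\dot v'$. For every odd $j$, we therefore have
$$\sum_{i\text{ even}}g_i(p)\,\big(y_{\ell-1}(\lambda),y_{i+j}(p)\big)=g_0(\lambda)\,\big(y_{\ell-1}(\lambda),y_j(p)\big).$$
Since $g_0(p)-g_0(\lambda)$ is not identically zero, descending induction on $j$ shows that $(y_{\ell-1}(\lambda),y_j(p))$ vanishes identically. Taking $j=1$ and $p=\lambda$ gives $(v,\phi^\ell v)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Zero}(ii) and Corollary \ref{Cor:Bicone}]
In types $B$ and $D$, the integers $h^0(V(-1))$ and $D_n$ both reduce modulo $2$ to the second Stiefel--Whitney class of $V$. If $\nu\in\Lambda$, then $D_n$ is even, so the pair in Proposition \ref{Prop:BCD} has $H^0(V(-1))=0$. The same holds in type $C$ by (a). This completes the proof of Theorem \ref{Thm:Zero}(ii).

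By (F4), the pairs whose second entry is regular form a dense open subset $G\times^{G_e}F_e^{-1}(0)$ of the nilpotent bicone. Since $G_e$ is connected, the corollary follows.
\end{proof}

\section{Critical values}\label{Sec:Critical}
For each root $\alpha$, let $S_\alpha$ be the closure of $G\cdot\ker\alpha$. These are the irreducible components of $\gsing$, and each has codimension $3$ (see \cite{Veldkamp}). The hypersurfaces $\DD_\alpha=F(\ker\alpha)$ are the components of $\DD$. Let $\mathcal T_\alpha$ be the corresponding component of $\mathcal T$, and set
$$M_\alpha:=\{z\in\C^b:(c_z(0),c_z'(0))\in\mathcal T_\alpha\}.$$
Since all $d_i\geq2$, the entries of $c_z(0)$ and $c_z'(0)$ are among the coordinates of $z$. Thus $M_\alpha$ is irreducible of dimension $b-2$.

\begin{prop}\label{Prop:Image}
We have $F_a(S_\alpha)=M_\alpha$.
\end{prop}
\begin{proof}
For general $y\in\ker\alpha$, we have $\g=\ker\alpha\oplus[\g_y,\g_y]\oplus[\g,y]$. By invariance, $dF_y$ kills the last two summands, so its image is tangent to $\DD_\alpha$. It follows that $F_a(S_\alpha)\subseteq M_\alpha$.

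By Lemma \ref{Lem:Generic}, the cone $S_\alpha\cap F_a^{-1}(0)$ has dimension at most $N-1$. Choose a linear map $\pi:\g\to\C^{N-1}$ whose kernel meets this cone only at $0$. The morphism $(F_a,\pi):S_\alpha\to M_\alpha\times\C^{N-1}$ has homogeneous components and zero fibre $\{0\}$, so it is finite. Its source and target are irreducible of dimension $b+N-3$. It is therefore surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Critical}]
By (F2), the critical points form the set $\gsing+\C a$. Translating $x$ by a multiple of $a$ translates the parameter of the curve $c_z$. Proposition \ref{Prop:Image} thus gives the stated description, and shows that the critical values form the union of all translates of the $M_\alpha$. The translates of a given $M_\alpha$ sweep out a set of dimension $b-1$, unless $M_\alpha$ is translation-invariant. In the latter case, $c_z(\C)\subseteq\DD_\alpha$ for all $z\in M_\alpha$.

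A change of the generators $f_i$ changes $F_a$ by an automorphism of $\C^b$, so we may assume that each $f_i$ belongs to one simple factor. Then $\DD_\alpha$ is defined by an irreducible weighted homogeneous polynomial $P$ in the generators of the factor $\g'$ containing $\alpha$.

If $\g'\cong\sln_2$, we may take $P=f_1$, and $M_\alpha$ is defined by $c_{z,1}(\lambda)=f_1(a)\lambda^2$. It is invariant exactly when the component of $a$ in $\g'$ is nilpotent. If $\g'$ has higher rank, then its quadratic invariant does not vanish on $\ker\alpha$. So $P$ involves some $f_i$ with $d_i\geq3$, and $\partial_iP$ is generically non-zero on $\DD_\alpha$. The coefficient of $\lambda^2$ in $c_{z,i}$ is a free coordinate on $M_\alpha$. It enters the coefficient of $\lambda^2$ in $P(c_z(\lambda))$ linearly, multiplied by $\partial_iP(c_z(0))$. Hence $M_\alpha$ is not invariant. This proves the assertion about codimensions.

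Finally, suppose that $a$ is semisimple. The leading coefficient of $P(c_z(\lambda))$ is then the non-zero constant $P(F(a))$. The irreducible variety $\{(z,\lambda):(c_z(\lambda),c_z'(\lambda))\in\mathcal T_\alpha\}$ has dimension $b-1$ and is thus finite over $\C^b$. Its image is a closed hypersurface.
\end{proof}

\section{Examples}\label{Sec:Examples}
\subsection{The case $\g=\sln_n$}
By \eqref{Eq:Lambda}, the set $\Lambda$ is a translate of the set of score vectors of tournaments on $n$ labelled vertices. For semisimple $a$, the number of components of $F_a^{-1}(0)$ is therefore the number of forests on $n$ labelled vertices \cite{Stanley}. For $n=2,3,4,5$, this is $2,7,38,291$. For nilpotent $a$, it is the number of unordered score sequences, namely $1,2,4,9$.

When $n=3$, the set $\Lambda$ is a hexagon together with its centre. The zero fibre has $7$, $4$ or $2$ components according as $a$ has three, two or one distinct eigenvalues. Exactly one component is exotic in each case; its existence was shown in \cite[Proposition 1.6]{CR}.

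\subsection{The case $\g=G_2$}
Here $0\in\Lambda$, and $\Lambda$ has $31$ elements, five of which are dominant. The next result proves Theorem \ref{Thm:Zero}(iii), and shows that the nilpotent bicone has at most four components.

\begin{prop}
If $\g$ has type $G_2$ and $a=e$, then $X_0=\emptyset$.
\end{prop}
\begin{proof}
Describe a Borel Higgs bundle of type $0$ by a pair $(\phi_0,k)$ as in \eqref{Eq:Cech}. The simple root components of $\phi_0$ are non-zero constants, so we may use $\sigma$ to arrange that $\phi_0=e$. We have $\g_e=\C e\oplus\C e_\theta$, where $\theta$ is the highest root. Hence
$$k=\lambda^{-\rho^\vee}\exp(\xi_1e+\xi_2e_\theta)$$
for holomorphic functions $\xi_1$ and $\xi_2$ on an annulus. Multiplying on the left by $\exp(\zeta e)$ with $\zeta$ entire adds $\lambda\zeta$ to $\xi_1$. Multiplying on the right by $\exp(\zeta e)$ with $\zeta$ holomorphic at $\infty$ adds $\zeta$ to $\xi_1$. Neither operation changes the underlying $B$-bundle, so we may assume that $\xi_1=0$.

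If $\alpha$ is the short simple root, then $\theta-\alpha$ is not a root. The line $\g_{-\alpha}$ is therefore stable under $k$. It defines a line subbundle of $\ad E$ of degree $\langle-\alpha,-\rho^\vee\rangle=1$, so $E$ is not trivial.
\end{proof}

\section*{Notation}
\begin{itemize}
\item $N=b-r$ number of positive roots
\item $c_z$ polynomial curve determined by $z\in\C^b$
\item $\DD$, $\mathcal T$ discriminant, and closure of the tangent bundle of its smooth locus
\item $\Lambda$ weights of the module with highest weight $\rho^\vee$; $\Lambda_s$ its $L$-dominant elements
\item $W_z$, $Q_z$ monodromy group of $z$, and the lattice $\sum_{w\in W_z}(1-w)P^\vee$
\item $X=F_a^{-1}(0)$; $X_\nu$ its stratum of type $\nu$
\end{itemize}

\end{document}
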